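# A Universal Master Theorem for Linear and Spectral Estimators in Mixed Generalized Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Mondelli and Venkataramanan determined the limiting joint empirical distribution of the signals, a linear estimator and the spectral estimators in a mixed generalized linear model. Their theorem concerns Gaussian covariates, two independent signals, and sample sizes above the spectral threshold. We remove these three restrictions. Our result holds for covariates with i.i.d. entries of finite fourth moment, for any fixed number of possibly correlated signals, and at every aspect ratio. The moment condition cannot be weakened. Below the threshold we keep their assumption that the spectral edge is regular, and we show that it cannot be dropped. We also reduce the joint optimization of the two preprocessing functions, which they left open, to an explicit problem in five real variables.

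**Keywords.** Spectral estimator, mixed regression, multi-index model, universality, eigenvector distribution.

## 1 Introduction

In a mixed generalized linear model (GLM), there are unknown signals $x_1^*,\dots,x_\ell^*\in\mathbb R^d$ and observations

$$y_i=q_0(\langle a_i,x^*_{\upsilon_i}\rangle,\varepsilon_i),\qquad i\in[n].\tag{1.1}$$

The covariates $a_i$ are known. The noise $\varepsilon_i$ and the labels $\upsilon_i$, which equal $j$ with probability $\alpha_j$, are hidden. Iterative algorithms for this model are commonly started from the linear estimator $b$ or from the leading eigenvectors of the matrix $D$, where

$$b=\frac1n\sum_{i=1}^n\mathcal L(y_i)a_i,\qquad D=\frac1n\sum_{i=1}^n\mathcal T(y_i)a_ia_i^\top.\tag{1.2}$$

To combine or denoise these estimators, one needs the joint distribution of their entries and those of the signals. The master theorem of Zhang, Mondelli and Venkataramanan [ZMV] gives this distribution as $n/d\to\delta$. It assumes Gaussian covariates and two independent, uniformly distributed signals with unequal weights, and it describes only eigenvectors whose eigenvalues leave the bulk. That paper leaves the following questions open.

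*Does the master theorem survive for non-Gaussian covariates and correlated signals?*

*Which pair $(\mathcal T,\mathcal L)$ is best for the combined estimator?*

### 1.1 Main contributions

- Theorem 3.1 gives the almost sure limiting joint law of the signals, the linear estimator and any fixed number of leading eigenvectors. It holds in a general multi-index model whose design has i.i.d. entries with four moments. It covers outliers of any multiplicity, and also the eigenvectors at the edge of the bulk, at and below the threshold.
- Proposition 3.2 shows that the fourth moment is necessary. It also shows that, without a regular edge, the top eigenvector can have non-Gaussian entries.
- For correlated signals, the formulas of [ZMV] for the eigenvectors remain valid once the weights $\alpha_j$ are replaced by the eigenvalues of $\sum_j\alpha_jx_j^*x_j^{*\top}$ (Corollary 3.3).
- Theorem 3.4 gives the optimal overlap of the combined estimator over all pairs $(\mathcal T,\mathcal L)$, and the form of the optimizers.

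**Proof techniques.** The proof in [ZMV] runs approximate message passing as a power method, and so needs a spectral gap. We argue differently. For a Gaussian design, we show that *every* delocalized approximate solution of the eigenvalue equations, at or above the edge, has nearly Gaussian entries. The nonexistence of other approximate solutions is a lower bound on a min–max value. We then show that this value is universal.

### 1.2 Related work

For one signal and a Gaussian design, the spectral phase transition was found in [LL, MM], and the best $\mathcal T$ in [LAL]. The joint law with the linear estimator was obtained in [MTV], where the joint optimization is also left open.

For Gaussian multi-index models, Kovačević, Zhang and Mondelli [KZM] found the leading eigenvalues and the overlaps, the latter under an extra condition on multiple eigenvalues. Our formulas for these quantities are theirs. They do not treat the entrywise law or the linear estimator. Matrix-valued preprocessing for Gaussian designs is analyzed in [DDMKL, KMP]. Correlated Gaussian and orthogonally invariant designs are treated in [ZJVM1, ZJVM2]. Péché [P] studies the limiting spectrum, and some outliers, when the weights depend on sub-Gaussian samples.

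Eigenvector universality for Wigner, sample covariance and spiked Wigner matrices has been proved through local laws; see [KY, BKYY, CK]. Those models do not have weights that depend on the samples. The idea that all approximate eigenvectors are Gaussian appears, for random regular graphs, in [BS]. Our comparison lemma uses Lindeberg's method [C] and is a variant of the min–max universality theorem of Han and Shen [HS]. Here the vectors need only have small entries, with no rate.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_\infty$ for the largest absolute entry. The eigenvalues of $D$ are $\lambda_1(D)\ge\lambda_2(D)\ge\cdots$, with orthonormal eigenvectors $v_j(D)$. The empirical law of the rows of a matrix $M$ is $\mathrm{emp}(M)$. Convergence in the Wasserstein distance $W_2$ is equivalent to convergence for all pseudo-Lipschitz test functions of order two, which is the formulation of [ZMV].

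**Model.** Let $A\in\mathbb R^{n\times d}$ have rows $a_i^\top$, let $X\in\mathbb R^{d\times\ell}$ with $\ell$ fixed, and let

$$y_i=q(X^\top a_i,\varepsilon_i).$$

This contains (1.1), since the label can be made part of the noise. Let $G\sim\mathcal N(0,I_\ell)$ be independent of a noise variable $\varepsilon$, and set $Y=q(G,\varepsilon)$. All functions are measurable.

**(A1)** We have $n/d\to\delta\in(0,\infty)$. The matrix $A$ is the upper left corner of an infinite i.i.d. array with mean $0$, variance $1$ and finite fourth moment. The sequence $(\varepsilon_i)_{i\ge1}$ is i.i.d. and independent of the array.

**(A2)** The matrix $X$ is deterministic, and $\mathrm{emp}(\sqrt dX)$ converges in $W_2$ to the law of a vector $\Xi$ with $\mathbb E\,\Xi\Xi^\top=I_\ell$.

In particular, $X^\top X\to I_\ell$ and $\|X\|_\infty\to0$. Random signals independent of $A$ and the noise are covered by conditioning. Correlated signals are linear combinations of the columns of $X$; see Section 3.1.

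**Linear estimator.** Put $L=\mathcal L(Y)$.

**(A3)** Almost surely, $\frac1n\sum_i\mathcal L(y_i)^2\to\mathbb EL^2<\infty$.

Given (A5) below, this holds for example when $\mathcal L$ is bounded.

**Spectral estimator.** Put $Z=\mathcal T(Y)$.

**(A4)** The function $\mathcal T$ is bounded, and $\tau:=\sup\mathcal T=\operatorname{ess\,sup}Z>0$.

**(A5)** Either $A$ is Gaussian, or almost surely the maps $g\mapsto\mathcal T(q(g,\varepsilon))$ and $g\mapsto\mathcal L(q(g,\varepsilon))$ are continuous at $g=G$.

Thus jumps, as in quantized measurements, are allowed.

## 3 Main results

For $\lambda>\tau$, and for nonreal $\lambda$, define

$$F_\lambda=\frac Z{\lambda-Z},\qquad\psi(\lambda)=\lambda\Big(\frac1\delta+\mathbb EF_\lambda\Big),\qquad H(\lambda)=\psi(\lambda)I_\ell-\lambda\,\mathbb E[F_\lambda GG^\top].$$

The derivative $\psi'(\lambda)=1/\delta-\mathbb EF_\lambda^2$ is strictly increasing on $(\tau,\infty)$. Set

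$$\bar\lambda=\inf\{\lambda>\tau:\psi'(\lambda)>0\},\qquad\bar\zeta=\inf_{\lambda>\tau}\psi(\lambda).$$

We call the edge *regular* if $\bar\lambda>\tau$. This is assumed throughout [ZMV], in the definition of $\bar\lambda$. It holds if $Z$ has an atom at $\tau$, or a density bounded below near $\tau$.

On $(\bar\lambda,\infty)$ we have

$$H'(\lambda)=\psi'(\lambda)I_\ell+\mathbb E[F_\lambda^2GG^\top]\succ0,$$

so each ordered eigenvalue of $H$ increases strictly to $+\infty$. Let $\lambda_1^*\ge\dots\ge\lambda_r^*>\bar\lambda$ be the zeros of $\det H$, each listed $\dim\ker H$ times. Then $0\le r\le\ell$. For each distinct zero $\lambda^*$, choose a basis $\{\theta_j:\lambda_j^*=\lambda^*\}$ of $\ker H(\lambda^*)$ with

$$\theta_i^\top H'(\lambda^*)\theta_j=\psi'(\lambda^*)\mathbf 1_{i=j}.\tag{3.1}$$

Set $\theta_j=0$ for $j>r$, and $\gamma=\mathbb E[LG]$.

**Theorem 3.1 (Master theorem).** *Assume (A1)–(A5). Almost surely, the following hold.*

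*(i) For $j\le r$, $\lambda_j(D)\to\psi(\lambda_j^*)$. For each fixed $j>r$, $\lambda_j(D)\to\bar\zeta$.*

*(ii) Let $k=r$, or let $k\ge r$ be arbitrary if the edge is regular. There are orthogonal matrices $O_d$ such that $(u_1,\dots,u_k)=(v_1(D),\dots,v_k(D))O_d$ satisfies*

$$\mathrm{emp}\big(\sqrt d\,(X,b,u_1,\dots,u_k)\big)\xrightarrow{W_2}\big(\Xi,\ \gamma^\top\Xi+W_0,\ \theta_1^\top\Xi+W_1,\ \dots,\ \theta_k^\top\Xi+W_k\big).$$

*The matrix $O_d$ is block diagonal, with one block for each distinct $\lambda_j^*$, and is the identity on the indices $j>r$. The vector $(W_0,\dots,W_k)$ is centered Gaussian and independent of $\Xi$. For $1\le i,j\le k$,*

$$\mathbb EW_0^2=\frac{\mathbb EL^2}\delta,\qquad\mathbb EW_iW_j=\mathbf 1_{i=j}-\theta_i^\top\theta_j,\qquad\mathbb EW_0W_j=\begin{cases}\mathbb E[LF_{\lambda_j^*}\,\theta_j^\top G],&j\le r,\\0,&j>r.\end{cases}$$

When the zeros are simple, $O_d$ only chooses signs. For $j>r$, the entries of $\sqrt d\,v_j(D)$ are asymptotically standard Gaussian and independent of all the other columns. This includes the critical case $\det H(\bar\lambda)=0$.

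**Proposition 3.2 (Sharpness).**

*(a) If the entries have infinite fourth moment, part (i) fails for $\mathcal T\equiv1$.*

*(b) There is a model satisfying (A1)–(A5), with uniform $\pm1$ entries, $r=0$ and $\bar\lambda=\tau$, such that for infinitely many $d$,*

$$\mathbb P\big(W_2(\mathrm{emp}(\sqrt d\,v_1(D)),\mathcal N(0,1))\ge0.4\big)\ge1/4.$$

Part (a) is classical: in this case $\limsup\lambda_1(D)=\infty$ almost surely [BSY]. Part (b) is proved in Appendix E.

### 3.1 Correlated signals

In (1.1), write $x_j^*=Xc_j$ with fixed unit vectors $c_j\in\mathbb R^\ell$. If the Gram matrix of the signals converges to an invertible matrix $\Sigma$ with unit diagonal, take $X=(x_1^*,\dots,x_\ell^*)\Sigma^{-1/2}$ and $c_j=\Sigma^{1/2}e_j$.

Let $g\sim\mathcal N(0,1)$, and represent $Y$ as $q_0(g,\varepsilon)$. Let $\omega_1\ge\dots\ge\omega_\ell$ and $o_1,\dots,o_\ell$ be the eigenvalues and orthonormal eigenvectors of $\Omega=\sum_j\alpha_jc_jc_j^\top$. Put $\bar c=\sum_j\alpha_jc_j$.

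**Corollary 3.3.** *In this model, $j\le r$ if and only if $\delta\omega_j\mathbb E[F_\lambda(g^2-1)]=1$ has a solution $\lambda>\bar\lambda$, and that solution is $\lambda_j^*$. With $F=F_{\lambda_j^*}$, one may take $\theta_j=\rho_jo_j$, where*

$$\rho_j^2=\frac{1/\delta-\mathbb EF^2}{1/\delta+\omega_j\mathbb E[F^2(g^2-1)]}.$$

*Moreover, $\gamma=\mathbb E[gL]\,\bar c$ and $\mathbb EW_0W_j=\rho_j\langle o_j,\bar c\rangle\,\mathbb E[gLF]$.*

*Proof.* Conditioning on the label gives

$$\mathbb E[f(Y)G]=\mathbb E[f(Y)g]\,\bar c,\qquad\mathbb E[f(Y)(GG^\top-I)]=\mathbb E[f(Y)(g^2-1)]\,\Omega.$$

Hence $H$ and $H'$ are diagonal in the basis $(o_j)$. At a zero of $\det H$ we have $\mathbb E[F_\lambda(g^2-1)]>0$, so larger $\omega_j$ correspond to larger zeros. The formulas now follow from (3.1). ∎

For two signals with correlation $\varrho$ and weights $\alpha,1-\alpha$, the effective weights are

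$$\omega_{1,2}=\tfrac12\Big(1\pm\sqrt{1-4\alpha(1-\alpha)(1-\varrho^2)}\Big).$$

Taking $\varrho=0$ and $\Xi$ Gaussian, and normalizing $b$, recovers the limit law of [ZMV].

### 3.2 Jointly optimal preprocessing

Consider (1.1) with independent uniform signals and weights $\alpha_1>\dots>\alpha_\ell>0$. The single-signal case $\ell=1$ is allowed. Assume that $Y$ has no atoms. Fix $i$, and put

$$m_1=\mathbb E[G_i\mid Y],\qquad m_2=\mathbb E[G_i^2\mid Y],\qquad w=\sum_{j\ne i}\alpha_j^2/\alpha_i^2.$$

Assume $\mathbb Em_1^2>0$ and $\delta\,\mathbb E(m_2-1)^2>1$. These conditions say that some linear estimator and some spectral estimator have positive overlap with $x_i^*$. Let $\sigma_*>0$ be the unique solution of

$$\delta\sigma\,\mathbb E\Big[\frac{(m_2-1)^2}{m_2+\sigma}\Big]=1.$$

For each pair $(\mathcal T,\mathcal L)$, consider the largest limiting overlap with $x_i^*$ of an entrywise function of $(b,u_i)$. Let $\mathsf{OL}_i$ be its supremum over Lipschitz $\mathcal L$ with $\mathbb EL^2<\infty$ and Lipschitz $\mathcal T$ satisfying (A4) and $r\ge i$. This is the problem left open in [ZMV] and, for $\ell=1$, in [MTV].

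For $c\ne0$, $\sigma>\sigma_*$, $\kappa,\beta\in\mathbb R$ and $\nu\ge0$, define the following functions of $Y$:

$$N=\beta(m_2-1)-\kappa c\,m_1^2,\qquad Q=c^2(m_2-m_1^2+\sigma)+\nu(m_2+\sigma),\qquad F=\max\{-1,N/Q\}.$$

Define also

$$\mathcal D=(1-c)^2-\frac{(1-c-\kappa)^2}{1+w}-\delta\kappa^2\mathbb Em_1^2+2\beta-\nu\sigma+\delta\,\mathbb E[QF^2-2NF].$$

**Theorem 3.4 (Joint optimum).** *We have*

$$1-\mathsf{OL}_i^2=\inf_{c\ne0,\ \sigma>\sigma_*}\ \max_{\kappa,\beta\in\mathbb R,\ \nu\ge0}\mathcal D.$$

*The inner problem is concave. Take $(c,\sigma)$ along a minimizing sequence, with $(\kappa,\beta,\nu)$ the corresponding maximizers. Then $\mathsf{OL}_i$ is approached by bounded Lipschitz approximations of*

$$\mathcal T=\frac F{1+F},\qquad\mathcal L=\delta\,m_1(\kappa-cF).\tag{3.2}$$

Here $\mathcal T=-\infty$ where $F=-1$. Elsewhere $\mathcal T=N/(N+Q)$, a ratio of two affine functions of $(m_1^2,m_2)$. In mixed linear regression with Gaussian noise, this is a Möbius function of $y^2$.

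The proof shows that, for any fixed $\mathcal T$, the best $\mathcal L$ has the form in (3.2), with $F=F_{\lambda_i^*}$. The separately optimal choice $\mathcal L\propto m_1$ is therefore strictly suboptimal, unless $c=0$ or $F$ is constant on $\{m_1\ne0\}$.

## 4 Proof outline

**Spectral measures.** Appendix A computes the resolvent of $D$ at a fixed distance from the real axis. This gives the projections of $X$ and $b$ on spectral subspaces. It also shows that $v$ and $Av/\sqrt n$ have small entries for every eigenvector $v$ above the edge, or at a regular edge. At this stage, extra outliers orthogonal to the signals are not excluded.

**Comparison.** The eigenvalue equation is linear in $A$ once $AX$ and $Av$ are treated as unknowns. Appendix B shows that approximate solvability of such a system by vectors with small entries is universal.

**Rigidity.** Appendix C studies approximate solutions for a Gaussian design. Gordon's inequality shows that they cannot have eigenvalue above $\bar\zeta$ while being orthogonal to $X$. They also lie near a rotationally invariant subspace of small relative dimension, and all vectors in such a subspace have nearly Gaussian entries. The comparison lemma carries both facts to the original design.

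Appendix D combines these steps. Appendix F proves Theorem 3.4 by convex duality.

## 5 Discussion

Theorem 3.1 settles the universality question of [ZMV] for i.i.d. designs and delocalized signals. It does not cover the nearly deterministic designs also mentioned there, or unbounded $\mathcal T$, and it gives no rate of convergence. Theorem 3.4 is a finite-dimensional formula rather than a closed form, and its supremum need not be attained by a bounded $\mathcal T$.

## Appendix A. Spectral measures via resolvents

In Appendices A–C we assume that $\mathcal L$ is bounded. This assumption is removed in Appendix D. Write $T_i=\mathcal T(y_i)$ and $L_i=\mathcal L(y_i)$. We use two classical facts.

**(F1)** For corners of an infinite centered i.i.d. array with variance $\sigma^2$ and finite fourth moment, $\|A\|/\sqrt n\to\sigma(1+\delta^{-1/2})$ almost surely [YBK].

Let $\hat A$ be obtained from $A$ by truncating the entries at level $K$, then centering and normalizing them. Applying (F1) to $A-\hat A$ gives

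$$\lim_{K\to\infty}\limsup_{d\to\infty}\|A-\hat A\|/\sqrt n=0.\tag{A.1}$$

If $A$ is Gaussian, we take $\hat A=A$ in this appendix.

**(F2)** For $z\in\mathbb C^+$, there is a unique $\lambda(z)\in\mathbb C^+$ with $\psi(\lambda(z))=z$. It satisfies $\delta/\lambda(z)=\int(z-x)^{-1}\mu(dx)$ for a compactly supported probability measure $\mu$ [SB]. The right endpoint of $\operatorname{supp}\mu$ is $\bar\zeta$. On $(\bar\zeta,\infty)$, the function $\lambda(\cdot)$ continues analytically as the inverse of $\psi|_{(\bar\lambda,\infty)}$ [SC].

Let $(G,\hat G)$ be jointly Gaussian and independent of $\varepsilon$, with the covariance of $\ell$ independent copies of $(A_{11},\hat A_{11})$. Let $(a,\hat a,y)$ denote one sample.

**Lemma A.1.** *Let $f(y)$ be a bounded continuous function of $(\mathcal T(y),\mathcal L(y))$. Up to $o(1)$ in Euclidean and operator norm, respectively,*

$$\mathbb E[f(y)\hat a]=X\,\mathbb E[f(Y)\hat G],$$

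$$\mathbb E[f(y)\hat a\hat a^\top]=\mathbb E[f(Y)](I-XX^\top)+X\,\mathbb E[f(Y)\hat G\hat G^\top]X^\top.$$

*Proof.* For Gaussian $A$, the component of $a$ orthogonal to $X$ is independent of $y$, and $X^\top a\to G$ in total variation. This gives the claim.

Otherwise, we may take $f$ real and test against a sequence of unit vectors $u$ with $X^\top u\to\theta$. Let $J$ be the set of coordinates where $|u_j|>\|X\|_\infty^{1/2}$. Then $|J|\le\|X\|_\infty^{-1}$, so the rows of $X$ indexed by $J$ have total squared norm $o(1)$. The sum $\sum_{j\in J}u_j\hat a_j$ is independent of the remaining coordinates, to which Lindeberg's central limit theorem applies. Along subsequences, therefore,

$$(X^\top a,\ u^\top\hat a)\Rightarrow(G,\ \theta^\top\hat G+N),$$

where $N$ is independent of $(G,\hat G)$. The fourth moments of $u^\top\hat a$ are bounded, so $N$ has mean $0$ and variance $1-|\theta|^2$. By (A5) and uniform integrability, both $\mathbb E[f(y)u^\top\hat a]$ and $\mathbb E[f(y)(u^\top\hat a)^2]$ have the required limits. ∎

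Put $\gamma(\lambda)=\mathbb E[(1+F_\lambda)LG]$.

**Lemma A.2.** *Fix $z\in\mathbb C^+$, and let $R=(z-D)^{-1}$ and $\lambda=\lambda(z)$. Almost surely, $\|b\|_\infty\to0$ and*

$$\max_j|R_{jj}-\delta/\lambda|\to0,\qquad\max_i\Big|\frac{a_i^\top Ra_i}n-\frac1{\lambda-T_i}\Big|\to0,$$

$$X^\top RX\to H(\lambda)^{-1},\qquad X^\top Rb\to H(\lambda)^{-1}\gamma(\lambda),$$

$$b^\top Rb\to\gamma(\lambda)^\top H(\lambda)^{-1}\gamma(\lambda)+\mathbb E\frac{L^2}{\lambda-Z}.$$

*Proof.* We first replace $a_i$ by $\hat a_i$ in (1.2), keeping the original $y_i$. We prove the claims for this model, with $\hat G$ in place of $G$ in the factors $GG^\top$ and $G$ that appear in $H$ and $\gamma(\lambda)$. We drop the hats until the last step.

*Concentration.* Let $R_i$ and $b_i$ be formed without sample $i$, and put $s_i=a_i^\top R_ia_i/n$. Then

$$R=R_i+\frac{T_iR_ia_ia_i^\top R_i}{n(1-T_is_i)},\qquad Ra_i=\frac{R_ia_i}{1-T_is_i},\qquad\frac1{1-T_is_i}=1+\frac{T_ia_i^\top Ra_i}n.\tag{A.2}$$

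The last quantity is bounded in every $L^p$. So is $u^\top R_ia_i$, when $u$ is a deterministic unit vector or $u=b_i$, because $a_i$ is sub-Gaussian and independent of $(R_i,b_i)$.

Hence removing one sample changes $\operatorname{tr}R/n$, $u^\top Ru'$, $u^\top Rb$ and $b^\top Rb$ by $O(1/n)$ in every $L^p$, uniformly over deterministic unit vectors $u,u'$. By Burkholder's inequality, these quantities are within $O(n^{-1/2})$ of their means in every $L^p$. By the Hanson–Wright inequality, the same bound holds for $s_i-\bar s$, where $\bar s=\mathbb E\operatorname{tr}R/n$. By a union bound and Borel–Cantelli, it remains to find the means.

*Means.* Since $\|D\|$ is bounded with high probability, $1/\bar s$ stays in a compact subset of $\mathbb C^+$. Pass to a subsequence along which it converges to some $\lambda$, and put $F(y)=\mathcal T(y)/(\lambda-\mathcal T(y))$. Then $(1-T_is_i)^{-1}=1+F(y_i)+o(1)$ in every $L^p$.

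By (A.2),

$$zR=I+\frac1n\sum_i\frac{T_i}{1-T_is_i}R_ia_ia_i^\top.$$

Test this against unit vectors and take expectations. Using $\|\mathbb ER_i-\mathbb ER\|=O(1/n)$, we obtain

$$\|\mathbb E[R](z-\Sigma)-I\|\to0,\qquad\Sigma=\mathbb E[\lambda F(y)aa^\top].$$

Since $\operatorname{Im}(\lambda F)\le0$, we have $\|(z-\Sigma)^{-1}\|\le1/\operatorname{Im}z$. Lemma A.1 and the normalized trace give $\delta/\lambda=(z-\lambda\mathbb EF_\lambda)^{-1}$, that is, $\psi(\lambda)=z$. Thus $\lambda=\lambda(z)$, and

$$\mathbb ER=(\delta/\lambda)(I-XX^\top)+XH(\lambda)^{-1}X^\top+o(1)$$

in operator norm.

Expanding one factor $b$ and using (A.2) in the same way gives

$$\mathbb E[Rb]=\mathbb E[R]\ \mathbb E[(1+F(y))\mathcal L(y)a]+o(1),$$

$$\mathbb E[b^\top Rb]=\mathbb E[Rb]^\top\,\mathbb E[(1+F(y))\mathcal L(y)a]+\lambda^{-1}\mathbb E[(1+F_\lambda)L^2]+o(1).$$

Lemma A.1 now gives the limits involving $b$. The limit of $a_i^\top Ra_i/n=s_i/(1-T_is_i)$ follows from $s_i\to1/\lambda$, uniformly in $i$. Each coordinate of $b$ is an average of i.i.d. sub-Gaussian variables, and $\|\mathbb Eb\|_\infty\to0$ by Lemma A.1. Hence $\|b\|_\infty\to0$.

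*Removing the truncation.* By (A.1), the truncation changes $R$, $b$ and every $a_i/\sqrt n$ by an amount that vanishes as $K\to\infty$. Also $\hat G\to G$ in $L^2$, and $\|H(\lambda)^{-1}\|\le1/\operatorname{Im}z$ with either of them. Letting $K\to\infty$ completes the proof. ∎

Let $\Pi(I)$ be the spectral projection of $D$ on a set $I\subset\mathbb R$.

**Lemma A.3.** *Almost surely, the following hold.*

*(a) The empirical spectral law of $D$ converges to $\mu$, and $\mu([\bar\zeta,\infty))=0$.*

*(b) The matrix-valued measure $(X,b)^\top\Pi(\cdot)(X,b)$ converges weakly to a measure $\nu$. On $(\bar\zeta,\infty)$,*

$$\nu=\sum_{j\le r}p_jp_j^\top\,\delta_{\psi(\lambda_j^*)},\qquad p_j=\binom{\theta_j}{\gamma(\lambda_j^*)^\top\theta_j}.$$

*If the edge is regular, $\nu(\{\bar\zeta\})=0$. Moreover, $X^\top b\to\gamma$ and $|b|^2\to|\gamma|^2+\mathbb EL^2/\delta$.*

*(c) Suppose that $\liminf\zeta_d>\bar\zeta$, or that $\liminf\zeta_d\ge\bar\zeta$ and the edge is regular. Then $\|v\|_\infty$ and $\|Av\|_\infty/\sqrt n$ tend to $0$, uniformly over unit eigenvectors $v$ with eigenvalue at least $\zeta_d$.*

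*Proof.* All the measures involved have bounded mass and bounded support. So Lemma A.2, applied on a countable dense set of $z$, implies weak convergence.

(a) The transform $\delta/\lambda(z)$ stays bounded as $z\downarrow\bar\zeta$, so $\mu$ has no atom at $\bar\zeta$.

(b) The limits in Lemma A.2 are meromorphic near $(\bar\zeta,\infty)$ and real on it. Near a zero $\lambda^*$, the normalization (3.1) gives

$$H(\lambda)^{-1}=\frac{\sum_{j:\lambda_j^*=\lambda^*}\theta_j\theta_j^\top}{\psi'(\lambda^*)(\lambda-\lambda^*)}+O(1).$$

Since $z=\psi(\lambda)$, the residues in $z$ are as stated.

At a regular edge, $\psi'(\bar\lambda)=0$, so $z-\bar\zeta=O((\lambda-\bar\lambda)^2)$. On the other hand, $H'(\bar\lambda)=\mathbb E[F_{\bar\lambda}^2GG^\top]\succ0$, so $\|H(\lambda)^{-1}\|=O(1/(\lambda-\bar\lambda))$. Therefore $\nu$ has no atom at $\bar\zeta$. The total mass is found by letting $z\to\infty$, where $\lambda\sim\delta z$ and $H(\lambda)\sim zI$.

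(c) Take any sequence of indices $i$, and a subsequence along which $T_i\to t\le\tau$. The measure $a_i^\top\Pi(\cdot)a_i/n$ converges to a measure with transform $1/(\lambda(z)-t)$. This transform is real analytic on $(\bar\zeta,\infty)$, and it is bounded as $z\downarrow\bar\zeta$ if the edge is regular. By the portmanteau theorem, $a_i^\top\Pi([\zeta_d,\infty))a_i/n\to0$. This quantity bounds $(a_i^\top v)^2/n$. The same argument applies to the coordinate vectors, whose limit measure is $\mu$. ∎

## Appendix B. A min–max comparison

Let $A'$ be a standard Gaussian matrix of the same size as $A$. For $\chi>0$ and a vector $x$, define

$$[x]_\chi=\sup\{\langle w,x\rangle:\ |w|\le1,\ \|w\|_\infty\le\chi\}.$$

A *system* is a list of $M$ pairs of vectors $(u_m,u_m')$. Its $m$-th *residual* at a matrix $B$ is either $Bu_m-u_m'$ or $B^\top u_m-u_m'$, the type depending only on $m$.

**Lemma B.1.** *Fix $M$, $C_1$ and $s>0$. The following holds for all sufficiently small $\chi$. Let $\mathcal C_d$ be any deterministic nonempty family of systems with $|u_m|,|u_m'|\le C_1$ and $\|u_m\|_\infty\le\chi$. Put*

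$$f(B)=\inf_{\mathcal C_d}\ \max_m\ [m\text{-th residual at }B]_\chi.$$

*Then $\limsup_d|f(A/\sqrt n)-f(A'/\sqrt n)|\le s$ almost surely.*

*Proof.* It suffices to obtain the bound $Cs$, where $C$ depends only on $M,C_1,\delta$.

*Reduction.* The function $f$ is $C_1$-Lipschitz in operator norm. By (A.1), we can fix $K$ and replace $A$ by the bounded matrix $\hat A$, at a cost of $s$. Below, $B$ is $\hat A/\sqrt n$ or $A'/\sqrt n$, so $\|B\|\le C$ eventually.

Replace $\mathcal C_d$ and the sets of test vectors by $s$-nets contained in them. At a cost of $Cs$, the function $f$ becomes

$$\min_c\max_w\big(\langle W_{c,w},B\rangle-h_{c,w}\big).$$

Here $w$ now indexes a residual together with a test vector. Both index sets have size at most $e^{Nn}$, with $N$ independent of $\chi$. Each $W_{c,w}$ is the outer product of a test vector and some $u_m$.

Call a coordinate *large* if its absolute value exceeds $J/\sqrt n$. Each factor of $W_{c,w}$ has at most $Cn/J^2$ large coordinates. Choose $J=J(s,K)$ so that, almost surely eventually, every submatrix of $B$ with at most $Cn/J^2$ rows and columns has norm at most $s$. This is possible by the sub-Gaussian tail bound and a union bound over supports and nets.

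At a further cost of $Cs$, we may then set to zero the entries of $W_{c,w}$ at which both factors are large. Now

$$\|W_{c,w}\|_F\le C,\qquad\|W_{c,w}\|_\infty\le\chi J/\sqrt n.$$

*Smoothing.* Let $\beta=N/s$. For $\mathsf A\in\mathbb R^{n\times d}$, define

$$\varphi_c=\log\sum_w\exp\big(\beta\sqrt n\langle W_{c,w},\mathsf A\rangle-\beta nh_{c,w}\big),\qquad\Psi(\mathsf A)=-\log\sum_ce^{-\varphi_c}.$$

Then $\Psi/(\beta n)$ is within $s$ of the min–max at $B=\mathsf A/\sqrt n$. Let $\langle\cdot\rangle$ denote the average obtained by drawing $c$ with probability proportional to $e^{-\varphi_c}$, and then $w$ with probability proportional to its term in $e^{\varphi_c}$.

Put $\xi_{ij}=\beta\sqrt n\,(W_{c,w})_{ij}$, and require $\beta\chi J\le1$, so that $|\xi_{ij}|\le1$. Derivatives with respect to $\mathsf A_{ij}$ satisfy

$$\Psi'=\langle\xi_{ij}\rangle,\qquad\Psi'''=\langle\varphi_c'''\rangle-3\operatorname{Cov}(\varphi_c',\varphi_c'')+\langle(\varphi_c'-\langle\varphi_c'\rangle)^3\rangle.$$

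The derivatives of $\varphi_c$ are the cumulants of $\xi_{ij}$ given $c$. By Hölder's inequality, $|\Psi'''|\le C\langle|\xi_{ij}|^3\rangle$. Also, changing $\mathsf A_{ij}$ by $x$ changes the probability of each $(c,w)$ by a factor between $e^{-4|x|}$ and $e^{4|x|}$.

*Expectations.* For $p\in[0,1]$, let $\mathsf A^p$ take each entry independently from $\hat A$ with probability $p$, and otherwise from $A'$. Then $\frac d{dp}\mathbb E\Psi(\mathsf A^p)$ is the sum over $(i,j)$ of the expected effect of swapping that entry.

Expand in that entry around $0$. The terms of order at most two cancel. The remainder is at most $C_K\,\mathbb E\langle|\xi_{ij}|^3\rangle$, with the entry set to $0$. By independence and the bound on the change of probabilities, we may restore the entry at the cost of another constant factor. Hence

$$\Big|\frac d{dp}\mathbb E\Psi(\mathsf A^p)\Big|\le C_K\sum_{i,j}\mathbb E\langle|\xi_{ij}|^3\rangle\le C_K\,(\beta\chi J)\,\beta^2n.$$

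For small $\chi$, this is at most $s\beta n$.

*Concentration.* We have $\sum_{i,j}\langle|\xi_{ij}|\rangle^2\le C\beta^2n$ at every $\mathsf A$. So $\Psi(A')$ obeys Gaussian concentration with variance proxy $C\beta^2n$.

Replacing one entry of $\hat A$ by any other possible value changes $\Psi$ by at most $C_K\langle|\xi_{ij}|\rangle$. A function of independent variables whose maximal one-variable changes have squares summing to at most $v$ everywhere is sub-Gaussian with variance proxy $v$ [BLM, Theorem 6.7].

In both cases, a deviation of $s\beta n$ from the mean has exponentially small probability. Borel–Cantelli finishes the proof. ∎

## Appendix C. Rigidity of approximate eigenvectors

Let $P^\perp$ be the projection onto the orthogonal complement of the columns of $X$. For $U\in\mathbb R^{d\times m}$, define

$$\Delta(U)=W_2\Big(\mathrm{emp}\big(\sqrt d\,(X,P^\perp U)\big),\ \mathrm{Law}(\Xi)\otimes\mathcal N(0,U^\top P^\perp U)\Big).$$

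This function is $2$-Lipschitz in Frobenius norm. It is unchanged by multiplying $U$ on the right by an orthogonal matrix.

**Lemma C.1.** *Fix $\lambda>\tau$ and $t>0$. Let $\Gamma$ be an $n\times(d-\ell)$ standard Gaussian matrix. Let $T$ be a deterministic diagonal matrix with entries in $[-\|\mathcal T\|_\infty,\tau]$. For large $d$, with probability at least $1-e^{-cn}$,*

$$\lambda_1(\Gamma^\top T\Gamma/n)<\Lambda:=\frac{\lambda d}n+\frac1n\sum_i\frac{\lambda T_i}{\lambda-T_i}+t.$$

*The constant $c>0$ and the threshold on $d$ are uniform in $T$.*

*Proof.* Put $C_0=2+\delta^{-1/2}$. Outside an event of exponentially small probability, $\|\Gamma\|\le C_0\sqrt n$. Let $\mathcal P=\{p:|p|\le C_0,\ p^\top Tp\ge\Lambda\}$, which we may assume is nonempty. It suffices to show that

$$\phi(\Gamma)=\min_{|v|=1,\ p\in\mathcal P}\ \max_{|w|=1}w^\top(\Gamma v/\sqrt n-p)>0.$$

Gordon's min–max inequality [G] says that the expectation of such a min–max does not increase when $w^\top\Gamma v$ is replaced by $g^\top w+h^\top v$, with $g,h$ independent standard Gaussian vectors. Therefore

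$$\mathbb E\phi\ge\mathbb E\operatorname{dist}(g/\sqrt n,\mathcal P)-\sqrt{d/n}.$$

For real $x,x'$ we have $T_ix^2\le\lambda(x-x')^2+\lambda T_ix'^2/(\lambda-T_i)$. Summing over coordinates gives

$$\lambda\operatorname{dist}(g/\sqrt n,\mathcal P)^2\ge\lambda d/n+t-o(1)$$

in probability, uniformly in $T$. So $\mathbb E\phi$ is bounded below by a positive constant. As $\phi$ is $n^{-1/2}$-Lipschitz, Gaussian concentration applies. ∎

The next lemma is a form of Dvoretzky's theorem.

**Lemma C.2.** *Fix $m$, $C_1$ and $t>0$. There are $\varpi,c>0$ with the following property. Let $\mathcal V$ be a subspace of bounded dimension containing the columns of $X$. Let $\mathcal U$ be a uniformly random subspace of $\mathcal V^\perp$ of dimension $\lfloor\varpi d\rfloor$. For large $d$, uniformly in $\mathcal V$, with probability at least $1-e^{-cd}$, every $U\in\mathcal U^m$ with $\|U\|_F\le C_1$ has $\Delta(U)\le t$.*

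*Proof.* Let $p=\lfloor\varpi d\rfloor$, and let $\Gamma\in\mathbb R^{d\times p}$ have i.i.d. $\mathcal N(0,1/d)$ entries. Realize $\mathcal U$ as the range of $P_{\mathcal V^\perp}\Gamma$. For small $\varpi$, outside an exponentially unlikely event, the singular values of $\Gamma$ lie in $[1/2,2]$ and $\|P_{\mathcal V}\Gamma\|\le2\sqrt\varpi$. Then each $U$ in question is within $8C_1\sqrt\varpi$ of $\Gamma K$ for some $K\in\mathbb R^{p\times m}$ with $\|K\|_F\le4C_1$.

For fixed $K$, the rows of $\sqrt d\,\Gamma K$ are i.i.d. $\mathcal N(0,K^\top K)$. By (A2) and the law of large numbers, $\mathbb E\Delta(\Gamma K)\to0$ uniformly in $K$. Gaussian concentration gives $\mathbb P(\Delta(\Gamma K)>t/3)\le e^{-c'd}$, with $c'$ independent of $\varpi$.

A net of mesh $t/12$ for $K$ has at most $(1+C/t)^{mp}$ elements. For small $\varpi$, a union bound finishes the proof. ∎

**Proposition C.3.** *Let $C_*=4C_0^2\|\mathcal T\|_\infty$. For every $k$ and $t>0$, there is $\eta>0$ such that, almost surely for all large $d$, the following holds. Let $V=(v_1,\dots,v_k)$ be orthonormal eigenvectors of $D$ with eigenvalues at least $\bar\zeta-\eta$. Suppose $\|V\|_\infty\le\eta$ and $\|AV\|_\infty/\sqrt n\le\eta$. Then*

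$$\Delta(b,V)\le t,\qquad v^\top Dv\le\bar\zeta+C_*|X^\top v|+t$$

*for every unit vector $v$ in the span of $V$.*

*Proof.* We choose small constants in the order $\eta,\rho,s,\chi$, with $\chi\le s\le\rho$ and $\chi^{-2}$ an integer. The constants $C,C_1$ do not depend on them.

*Step 1: configurations.* A *configuration* is a tuple $(g,\mathsf b,V,P,\zeta)$ with

$$g\in\mathbb R^{n\times\ell},\quad\mathsf b\in\mathbb R^d,\quad V\in\mathbb R^{d\times k},\quad P\in\mathbb R^{n\times k},\quad\zeta\in\mathbb R^k,$$

such that:

- the columns of $V$ are orthonormal, and $\zeta_j\ge\bar\zeta-\eta$ for all $j$;
- $\|g\|_F/\sqrt n$, $|\mathsf b|$, $\|P\|_F$ and $|\zeta|$ are at most $C_1$;
- the entries of $\mathsf b$, $V$ and $P$ are at most $\chi^2$ in absolute value.

Call it *bad* if $\Delta(\mathsf b,V)>t$, or if $\sum_ju_j^2\zeta_j>\bar\zeta+C_*|X^\top Vu|+t$ for some unit vector $u$.

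Let $T_g=\operatorname{diag}(\mathcal T(q(g_i,\varepsilon_i)))$ and $L_g=(\mathcal L(q(g_i,\varepsilon_i)))_i$. The residuals of the configuration at $B$ are the $M=\ell+2k+1$ columns of

$$BX-g/\sqrt n,\qquad BV-P,\qquad B^\top T_gP-V\operatorname{diag}(\zeta),\qquad B^\top L_g/\sqrt n-\mathsf b.\tag{C.1}$$

Put $B'=A'/\sqrt n$. Steps 2–4 prove the following claim for non-Gaussian $A$, where the continuity in (A5) is available.

> Almost surely for large $d$, no bad configuration has all its residuals at $B'$ of size at most $s$ in $[\cdot]_\chi$.

*Step 2: reduction to a perturbed matrix.* If $[x]_\chi\le s$, then $x$ has Euclidean norm at most $s$ outside its $\chi^{-2}$ largest coordinates. Indeed, testing against $\chi$ times the signs of those coordinates shows that all the others are at most $s\chi$. If the remainder had norm greater than $s$, its normalization would be a test vector contradicting $[x]_\chi\le s$.

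Take a configuration with all residuals at most $s$. There are sets $S\subset[n]$ and $S'\subset[d]$, each of size at most $M\chi^{-2}$, outside which every residual has norm at most $s$. The restrictions of $P$ to $S$, and of $\mathsf b$ and $V$ to $S'$, have norm at most $C\chi$.

Let $G'=A'X$, $T'=T_{G'}$, $L'=L_{G'}$ and $D'=B'^\top T'B'$. By the first residual, $|g_i-G_i'|\le\sqrt s$ for all but $\ell sn+|S|$ indices.

Consider the indices $i$ for which $\mathcal T(q(\cdot,\varepsilon_i))$ or $\mathcal L(q(\cdot,\varepsilon_i))$ oscillates by more than $\rho$ on the ball of radius $\sqrt s$ about $G_i'$. By Hoeffding's inequality, their fraction converges almost surely. By (A5), the limit tends to $0$ with $s$. So, for small $s$, the entries of $T_g$ and $L_g$ are within $\rho$ of those of $T'$ and $L'$ at all but $\rho n$ indices.

Let $\mathcal F$ be the family of diagonal matrices obtained from $T'$ by replacing at most $2\rho n$ entries with multiples of $\rho$ in $[-\|\mathcal T\|_\infty,\tau]$. It depends only on $G'$ and the noise, and

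$$|\mathcal F|\le\exp(C\rho\log(1/\rho)\,n).$$

Some $\tilde T\in\mathcal F$ vanishes on $S$ and is entrywise within $\rho$ of $T_g$ outside $S$. Let $\mathsf Q$ be the projection that sets the coordinates in $S'$ to zero, and put

$$\tilde D=\mathsf QB'^\top\tilde TB'\mathsf Q,\qquad\tilde b=\mathsf QB'^\top L'/\sqrt n.$$

The second and third residuals give, with errors in Euclidean norm,

$$\tilde Dv_j=\mathsf QB'^\top\tilde TPe_j+O(\rho)=\mathsf QB'^\top T_gPe_j+O(\rho)=\zeta_jv_j+O(\rho).$$

The fourth residual and $|L_g-L'|\le C\sqrt{\rho n}$ control $\mathsf b$. Thus

$$|(\tilde D-\zeta_j)v_j|\le C\rho,\qquad|\mathsf b-\tilde b|\le C\sqrt\rho.\tag{C.2}$$

*Step 3: the Rayleigh quotient.* Fix $\lambda>\tau$ with $\psi(\lambda)<\bar\zeta+t/4$. Given $G'$ and the noise, the restriction of $A'$ to the complement of $X$ is standard Gaussian. Apply Lemma C.1 with $t/4$, and take a union bound over $\mathcal F$, which is possible for small $\rho$. Almost surely eventually,

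$$v'^\top B'^\top\tilde TB'v'\le\bar\zeta+t/2+C_\lambda\rho+o(1)$$

for all $\tilde T\in\mathcal F$ and all unit vectors $v'$ orthogonal to $X$.

For large $d$, any unit vector $v=Vu$ is within $2|X^\top v|$ of such a $v'$. By (C.2),

$$\sum_ju_j^2\zeta_j\le v^\top B'^\top\tilde TB'v+C\rho\le\bar\zeta+C_*|X^\top v|+t,$$

provided $\rho$ is small.

*Step 4: Gaussian entries.* Take $\varpi$ from Lemma C.2, with $m=k+1$, norm bound $C_1+\sqrt k$ and tolerance $t/2$. By Lemma A.3(a), we can choose $\eta$ so that $\mu([\bar\zeta-2\eta,\infty))<\varpi/2$.

Let $\mathcal E$ be the span of $\tilde b$ and the eigenvectors of $\tilde D$ with eigenvalue at least $\bar\zeta-2\eta$. The rank of $\tilde D-D'$ is at most $2\rho n+2|S'|$. By interlacing and Lemma A.3(a) for $D'$, if $\rho$ is small, then eventually $\dim\mathcal E\le\varpi d$ for all choices of $(\tilde T,S')$.

Fix $(\tilde T,S')$, and let $\mathcal V$ be spanned by the columns of $X$ and the vectors $e_j$, $j\in S'$. Given $G'$ and the noise, the law of $A'$ is invariant under right multiplication by orthogonal maps that fix $\mathcal V$ pointwise. These maps commute with $\mathsf Q$. Hence $P_{\mathcal V^\perp}\mathcal E$ has a rotationally invariant law in $\mathcal V^\perp$. On the event $\dim\mathcal E\le\varpi d$, it can be enlarged at random to a uniform subspace of dimension $\lfloor\varpi d\rfloor$.

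There are only polynomially many sets $S'$. For small $\rho$, a union bound shows that the conclusion of Lemma C.2 holds for all $(\tilde T,S')$ at once, almost surely eventually.

By (C.2), each $v_j$ is within $C\rho/\eta$ of $\mathcal E$, and $\mathsf b$ is within $C\sqrt\rho$ of it. Since $\|X\|_\infty\to0$ and $|S'|$ is bounded,

$$\|(P^\perp-P_{\mathcal V^\perp})(\mathsf b,V)\|_F\le C\chi+o(1).$$

Therefore

$$\Delta(\mathsf b,V)\le t/2+C(\rho/\eta+\sqrt\rho+\chi)+o(1)\le t.$$

The configuration is not bad, and the claim follows.

*Step 5: transfer.* By Fubini's theorem, we may fix a noise sequence for which the claim holds almost surely. For small $\chi$ and large $d$, the bad configurations then define, through (C.1), a deterministic family of systems as in Lemma B.1. We may restrict to those $d$ for which the family is nonempty.

The claim says that $f(A'/\sqrt n)\ge s$ eventually. Lemma B.1 with tolerance $s/2$ gives $f(A/\sqrt n)>0$ eventually.

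Now let $V$ be as in the proposition, with $\eta$ replaced by $\min\{\eta,\chi^2\}$, and let $\zeta$ list its eigenvalues. By (F1) and $\|b\|_\infty\to0$, the tuple $(AX,b,V,AV/\sqrt n,\zeta)$ is eventually a configuration. Its residuals at $A/\sqrt n$ vanish, so it is not bad.

If $A$ is Gaussian, no continuity or transfer is needed. We apply Steps 3 and 4 directly to this tuple, with $A'=A$, $\tilde T=T'$ and $S=S'=\emptyset$. ∎

## Appendix D. Proof of Theorem 3.1

**Eigenvalues.** Fix $\zeta_0>\bar\zeta$. Consider those of $v_1(D),\dots,v_{\ell+1}(D)$ whose eigenvalues are at least $\zeta_0$. Apply Lemma A.3(c) and Proposition C.3 with $t=(\zeta_0-\bar\zeta)/2$. Eventually, every unit vector $v$ in their span satisfies

$$|X^\top v|\ge t/C_*.$$

There are therefore at most $\ell$ of them, and they account for all eigenvalues in $[\zeta_0,\infty)$.

Let $I\subset[\zeta_0,\infty)$ be an interval that contains at most one atom of $\nu$ and has no atom as an endpoint. The rank of $X^\top\Pi(I)X$ equals the number of eigenvalues in $I$, and its nonzero eigenvalues are at least $(t/C_*)^2$. By Lemma A.3(b), this matrix converges to

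$$\sum_{j:\,\psi(\lambda_j^*)\in I}\theta_j\theta_j^\top.$$

Its rank therefore eventually equals the rank of the limit. This locates all eigenvalues above $\zeta_0$, with multiplicity.

Since $\zeta_0$ is arbitrary and $\bar\zeta\in\operatorname{supp}\mu$, part (i) follows.

**Inner products.** Fix a zero $\lambda^*$. Let $V_*$ collect the corresponding eigenvectors, and let $\Theta$ collect the corresponding $\theta_j$. By Lemma A.3(b), $X^\top V_*V_*^\top X\to\Theta\Theta^\top$. Hence there are orthogonal matrices $O$ with $X^\top V_*O\to\Theta$. They do not depend on $\mathcal L$.

Also, $b^\top V_*V_*^\top X\to\gamma(\lambda^*)^\top\Theta\Theta^\top$. Since $\Theta$ has full column rank, $b^\top V_*O\to\gamma(\lambda^*)^\top\Theta$.

If the edge is regular and $j>r$, then $\lambda_j(D)\to\bar\zeta$ and $\nu(\{\bar\zeta\})=0$. Thus $X^\top v_j(D)\to0$ and $b^\top v_j(D)\to0$.

Put $U=(b,u_1,\dots,u_k)$. We have shown that $X^\top U\to(\gamma,\theta_1,\dots,\theta_k)$. Since $\gamma(\lambda)-\gamma=\mathbb E[LF_\lambda G]$, the matrix $U^\top P^\perp U$ converges to the covariance of $(W_0,\dots,W_k)$.

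**Joint law.** By part (i), Lemma A.3(c) and Proposition C.3, we have $\Delta(U)\to0$. The decomposition

$$U=X(X^\top X)^{-1}X^\top U+P^\perp U$$

now gives part (ii) for bounded $\mathcal L$.

**Unbounded $\mathcal L$.** By Hoeffding's inequality and (A5), the empirical law of the $L_i$ converges weakly to that of $L$, almost surely. By (A3), it converges in $W_2$.

Clip $\mathcal L$ at $\pm K$. This changes $b$ by at most $\|A\|/\sqrt n$ times the root mean square of the clipped-off parts. That bound vanishes as $d\to\infty$ and then $K\to\infty$. The limit law is continuous in $L\in L^2$, which completes the proof. ∎

## Appendix E. Proof of Proposition 3.2(b)

Take $n=d$, uniform $\pm1$ entries, $\mathcal L=0$, and responses independent of $A$. Put $z_m=1-2^{-m}$. Let $Y=Z$ be the largest $z_m$ for which an independent $\mathrm{Bernoulli}(p_m)$ variable equals one, or $0$ if there is none. Let $\mathcal T$ be the identity clipped to $[0,1]$.

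Here $p_m=1/n_m$, with $n_m$ increasing so fast that

$$\sum_m4^{m+1}p_m\le0.01,\qquad n_m\sum_{j>m}p_j\le0.1.$$

Then $\tau=1$, and $\psi'\ge0.99$ on $(1,\infty)$, so $\bar\lambda=\tau$. Since $H(\lambda)=\lambda I$, we have $r=0$.

At $n=n_m$, with probability at least $0.9/e$, exactly one sample has weight $z_m$ and none has a larger weight. Conditionally on this event,

$$D=D^\circ+z_maa^\top/n,$$

where $a$ is independent of $D^\circ$. The weights in $D^\circ$ are i.i.d., with a law depending only on $p_1,\dots,p_{m-1}$. Let $\psi_m$, $\lambda_m(\cdot)$ and $\bar\zeta_m$ be the objects attached to that law, for $m\ge2$. Since $z_m-z_j\ge2^{-j-1}$ for $j<m$, we have $\psi_m'(z_m)\ge0.99$.

Keep this law fixed and let $n\to\infty$ in the conditional model. By Theorem 3.1(i), $\lambda_1(D^\circ)\to\bar\zeta_m$. By Lemma A.3(a) and concentration of quadratic forms,

$$a^\top(x-D^\circ)^{-1}a/n\to1/\lambda_m(x)$$

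in probability, locally uniformly for $x>\bar\zeta_m$, together with its derivative.

The top eigenvalue $x$ of $D$ solves $z_ma^\top(x-D^\circ)^{-1}a/n=1$, so it converges to $\psi_m(z_m)$. Its eigenvector is proportional to $(x-D^\circ)^{-1}a$. Hence

$$\langle v_1(D),a/\sqrt d\rangle^2=\frac{(a^\top(x-D^\circ)^{-1}a/n)^2}{a^\top(x-D^\circ)^{-2}a/n}\to\psi_m'(z_m)\ge0.99.$$

Choose $n_m$ recursively, so large that this squared overlap exceeds $0.98$ with conditional probability at least $0.9$. Then, with probability at least $0.81/e>1/4$, the vector $v_1(D)$ is within $0.15$ of $\pm a/\sqrt d$.

Every law on $\{\pm1\}$ is at $W_2$ distance at least $(2-2\sqrt{2/\pi})^{1/2}>0.63$ from $\mathcal N(0,1)$. The claim follows. ∎

## Appendix F. Joint optimization (proof of Theorem 3.4)

**Reparametrization.** Let $\mathcal H$ be the Hilbert space of functions $F$ of $Y$ with $\mathbb E[(1+m_2)F^2]<\infty$. By Corollary 3.3, an admissible $\mathcal T$ yields $F=F_{\lambda_i^*}$ in the set

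$$\mathcal K=\{F\in\mathcal H:\ F\ge-1,\ \ \delta\,\mathbb E[F(m_2-1)]=1,\ \ \delta\,\mathbb EF^2<1\}.$$

Conversely, such functions are dense in $\mathcal K$. Given $F\in\mathcal K$, make the following successive small changes in $\mathcal H$.

1. Approximate $F$ by a bounded Lipschitz function with infimum greater than $-1$.
2. Add a small multiple of a bounded Lipschitz $\varphi\ge0$ with $\mathbb E[\varphi(m_2-1)]>0$, so that $\delta\,\mathbb E[F(m_2-1)]>1$. Such a $\varphi$ exists because $\mathbb Em_2=1$ and $m_2$ is not constant.
3. Add a narrow bump to make the essential supremum positive. This uses that $Y$ has no atoms.
4. Cap $F$ slightly below its essential supremum, and scale it down to restore the equality constraint.

Then $\mathcal T=F/(1+F)$ is admissible, has a regular edge, and has $\lambda_i^*=1$. Similarly, bounded Lipschitz functions $\mathcal L$ are dense in $L^2$.

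**The error.** By Theorem 3.1, the limit of $\sqrt d\,u_i/\rho_i$ is $\Xi_i$ plus noise of variance

$$\sigma(F)=\frac{\mathbb E[F^2m_2]}{1/\delta-\mathbb EF^2}.$$

Equivalently, $\sigma(F)=\delta\,\mathbb E[F^2(m_2+\sigma(F))]$. The covariance of this noise with $W_0$ is $\mathbb E[LFm_1]$.

The limit law is Gaussian. So the best squared overlap equals one minus the least mean squared error of a linear combination. Absorb the coefficient of $b$ into $L$, and let $c$ be the coefficient of $u_i/\rho_i$. With $t=\mathbb E[Lm_1]$, the error is

$$(1-c-t)^2+wt^2+\mathbb EL^2/\delta+2c\,\mathbb E[LFm_1]+c^2\sigma(F).$$

This is continuous in $(F,L)\in\mathcal K\times L^2$. Put $L'=L+c\delta Fm_1$. The error becomes the value at $\sigma=\sigma(F)$ of

$$\mathcal J=(1-c-t)^2+wt^2+\mathbb EL'^2/\delta+c^2\delta\,\mathbb E[F^2(m_2-m_1^2+\sigma)].$$

The function $\mathcal J$ is nondecreasing in $\sigma$. Moreover, for $F\ne0$ and $\sigma>0$, the inequality $\delta\,\mathbb E[F^2(m_2+\sigma)]\le\sigma$ holds exactly when $\delta\,\mathbb EF^2<1$ and $\sigma\ge\sigma(F)$.

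By Cauchy–Schwarz, $\sigma(F)\ge\sigma_*$ on $\mathcal K$. Equality holds at $F_*=\sigma_*(m_2-1)/(m_2+\sigma_*)$, the optimizer for the spectral estimator alone [LAL, ZMV]. By continuity in $(c,\sigma)$,

$$1-\mathsf{OL}_i^2=\inf_{c\ne0,\ \sigma>\sigma_*}\mathsf P(c,\sigma).$$

Here $\mathsf P(c,\sigma)$ is the infimum of $\mathcal J$ over $t\in\mathbb R$, $L'\in L^2$ and $F\in\mathcal H$ with $F\ge-1$, subject to

$$t-\mathbb E[L'm_1]+c\delta\,\mathbb E[Fm_1^2]=0,$$

$$1-\delta\,\mathbb E[F(m_2-1)]=0,\qquad\delta\,\mathbb E[F^2(m_2+\sigma)]-\sigma\le0.$$

**Duality.** For fixed $(c,\sigma)$, this problem is convex, since $m_2\ge m_1^2$. Its minimum is attained, because the feasible $F$ form a bounded closed convex set and $\mathcal J$ is coercive in $(t,L')$.

The function $F_*$ satisfies the inequality constraint strictly. The problem therefore remains feasible under all small perturbations of the three constraints: adjust $t$, and either scale $F_*$ down or add a multiple of $\varphi$. So the optimal value, as a convex function of the perturbation, has a subgradient at $0$. This gives strong duality, with the dual maximum attained.

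Use the multipliers $2\kappa$, $2\beta$ and $\nu\ge0$. The Lagrangian separates into three parts.

- Minimizing over $t$ gives $(1-c)^2-(1-c-\kappa)^2/(1+w)$.
- Minimizing over $L'$ gives $L'=\delta\kappa m_1$, with value $-\delta\kappa^2\mathbb Em_1^2$.
- The remaining terms are $2\beta-\nu\sigma+\delta\,\mathbb E[QF^2-2NF]$. Since $Q>0$, they are minimized pointwise by $F=\max\{-1,N/Q\}$. If this function is not in $\mathcal H$, truncation and monotone convergence give the same infimum, possibly $-\infty$.

Thus the dual function is $\mathcal D$, which is concave in the multipliers. At optimal multipliers, the primal minimizer also minimizes the Lagrangian. It therefore has the form above, with

$$L=L'-c\delta Fm_1=\delta m_1(\kappa-cF).$$

This proves (3.2).

Finally, for any fixed $F$ and $c$, the problem depends on $L'$ only through $\mathbb E[L'm_1]$ and $\mathbb EL'^2$. The best $L'$ is therefore proportional to $m_1$, which proves the statement following Theorem 3.4. ∎
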